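# POWER-LAW DECAY OF FINITE CLUSTERS IN SUPERCRITICAL BERNOULLI LINE PERCOLATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study what remains of $\mathbb Z^3$ when each line parallel to a coordinate axis is deleted independently, with a probability that may depend on its direction. Hilário and Sidoravicius showed that, in the supercritical phase, the cluster of the origin is finite and reaches distance $n$ with probability at least a negative power of $n$. We prove a power-law upper bound for every supercritical choice of parameters. It follows that the percolation probability is locally Hölder continuous in this phase. In the subcritical phase we obtain a power-law upper bound along an unbounded sequence of scales. We also observe that the mean cluster size can be infinite there, which answers a question of Aymone, Hilário, de Lima and Sidoravicius.

## 1 Introduction

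Away from criticality, finite percolation clusters tend to be very small. For Bernoulli percolation on $\mathbb Z^d$ their radius has an exponential tail both below [1, 17] and above [6, 13] the critical point. The supercritical result was recently extended to all transitive graphs [7], and rapid decay persists for strongly correlated models such as the level sets of the Gaussian free field [8]. Disorder that is constant along lines changes this picture. A rare event in a cross-section is then repeated along an entire column, and power laws appear far from any critical point [11]. The present work concerns a basic model of this kind, in which a solid is drilled at random along the three coordinate directions.

Let $\pi_i:\mathbb Z^3\to\mathbb Z^2$ be the map that deletes the $i$-th coordinate. For $\mathbf p=(p_1,p_2,p_3)\in(0,1)^3$, let $\omega=(\omega_1,\omega_2,\omega_3)$ consist under $\mathbb P_{\mathbf p}$ of three independent site percolation configurations on $\mathbb Z^2$, with $\omega_i$ of parameter $p_i$. The line $\pi_i^{-1}(v)$ is deleted when $\omega_i(v)=0$, which leaves the vacant set

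$$\mathcal V=\{x\in\mathbb Z^3:\ \omega_i(\pi_ix)=1\text{ for }i=1,2,3\}.\tag{1.1}$$

We write $\mathcal C_x$ for the cluster of $x$ in $\mathcal V$, which is empty if $x\notin\mathcal V$, and set

$$\psi_N(\mathbf p)=\mathbb P_{\mathbf p}[|\mathcal C_0|\ge N],\qquad \theta(\mathbf p)=\mathbb P_{\mathbf p}[|\mathcal C_0|=\infty].\tag{1.2}$$

A parameter is *supercritical* if it lies in the interior of $\{\theta>0\}$, and *subcritical* if it lies in the interior of $\{\theta=0\}$. On the diagonal $\mathbf p=(p,p,p)$ these conditions read $p>p_*$ and $p<p_*$, where $p_*$ is the percolation threshold.

The model goes back to Kantor [15]. It has been studied in physics as drilling percolation [10, 20], and in mathematics as Bernoulli line percolation, starting with Hilário and Sidoravicius [14]. They showed that both phases are non-empty. Their main result [14, Theorem 1.2] implies that for every supercritical $\mathbf p$ there are $c,C\in(0,\infty)$ with

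$$\mathbb P_{\mathbf p}[0\leftrightarrow\partial B_n,\ 0\nleftrightarrow\infty]\ge c\,n^{-C},\qquad n\ge1,\tag{1.3}$$

where $B_n=[-n,n]^3\cap\mathbb Z^3$. Similar lower bounds for deleted hyperplanes were obtained in [3].

The proof of (1.3) exhibits one way of producing a large finite cluster, namely a long tube of logarithmic width. It leaves open whether other mechanisms make the decay slower than every power. We are not aware of any earlier quantitative upper bound on the left-hand side of (1.3), at any supercritical parameter.

**1.1. Main results.** Our first result supplies such a bound in the entire supercritical phase.

**Theorem 1.1.** *For every supercritical $\mathbf p\in(0,1)^3$ there exist $c,C\in(0,\infty)$, depending on $\mathbf p$, such that*

$$\mathbb P_{\mathbf p}[N\le|\mathcal C_0|<\infty]\le CN^{-c},\qquad N\ge1.\tag{1.4}$$

*In particular, $\mathbb P_{\mathbf p}[0\leftrightarrow\partial B_n,\ 0\nleftrightarrow\infty]\le Cn^{-c}$ for all $n\ge1$.*

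Together with (1.3), this places the truncated connectivity between two power laws, arbitrarily close to the critical surface. No sprinkling appears in (1.4): the size of the cluster and its finiteness refer to the same configuration.

The same method rules out sub-polynomial decay on the other side of the transition.

**Theorem 1.2.** *For every subcritical $\mathbf p\in(0,1)^3$ there exists $c>0$ such that $\psi_N(\mathbf p)\le N^{-c}$ for infinitely many $N$.*

We do not prove that the bound of Theorem 1.2 holds for all large $N$.

**1.2. Applications and complements.** The constants in Theorem 1.1 are locally uniform in $\mathbf p$, which has the following consequence.

**Corollary 1.3.** *The function $\theta$ is locally Hölder continuous on the set of supercritical parameters.*

Aymone, Hilário, de Lima and Sidoravicius [3, §1.1] ask whether the transition is sharp in the sense that the mean cluster size is finite throughout the subcritical phase. Their question concerns $(n,k)$-hyperplane percolation. In this model there is an independent site percolation $\omega_I$ on $\mathbb Z^I$, of parameter $p_I$, for each $k$-element set $I\subset\{1,\dots,n\}$. A point of $\mathbb Z^n$ is vacant if all its projections are open, so that (1.1) is the case $(3,2)$. Keeping track of the exponent in a tube construction like those of [3, 14] gives a negative answer.

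**Proposition 1.4.** *Let $2\le k\le n-1$ and $\alpha>0$. There is a non-empty open set of parameters for which $(n,k)$-hyperplane percolation has no infinite cluster, and yet $\inf_{K\ge1}K^\alpha\,\mathbb P_{\mathbf p}[0\leftrightarrow\partial B_K]>0$. For $\alpha\le1$ the mean cluster size is infinite on this set.*

These parameters are far from the diagonal, about which the proposition says nothing.

**1.3. Discussion of the proof of Theorem 1.1.**

*Key features.* The classical route to supercritical decay goes through percolation in slabs [6, 13]. Here coordinate slabs never percolate, because deleted lines cut them into bounded pieces. Exploration arguments face a further obstacle: revealing a large cluster may reveal most of the lines that meet a box around it, so that no independent randomness is left nearby. Local modifications are also problematic, since restoring one site means restoring up to three infinite lines.

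*Overview of the proof.* We compare two estimates on the number of ways in which a cluster of size between $N$ and $2N$ can be enlarged to size $2N$. For the upper bound, a fluctuation argument in the manner of Aizenman, Kesten and Newman [2] shows that the mean number of pivotal lines is $O(N^{1/2})$.

For the lower bound, we show that a typical point of such a cluster can be joined to a larger cluster by restoring $\varepsilon\log N$ nearby lines, *all parallel to one prescribed axis*. By the Loomis–Whitney inequality, some projection of the set of typical points has size at least of order $N^{2/3}$. This yields $N^{2/3-O(\varepsilon)}$ different modifications, each costing a factor $N^{O(\varepsilon)}$ in probability. Since $\frac23>\frac12$, such clusters must be polynomially rare. The combination of [2] with a surgery of polynomial cost was used by Cerf [5] for Bernoulli percolation.

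The surgery relies on *corridors*, a variant of the tubes behind (1.3). Restoring $O(\log r)$ parallel lines, arranged in a staircase, typically creates a vacant path of length $r$. We need to show that the given cluster enters a corridor, and that this corridor meets a large cluster.

For the first point we freeze $\omega_1$, after which the planes $\{x_1=t\}$ are independent, and we run a restart argument. For the second point we show that, given $\omega_1$, every nearby line above a large planar cluster meets large three-dimensional clusters with polynomial density. This uses corridors in the two other directions. A sharp threshold argument along the line then turns this density into a high probability. Sprinkling is used only to locate large clusters, which is why it is absent from (1.4).

The construction of corridors is specific to three dimensions, as it requires the $\omega_i$ to be planar.

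**1.4. Organization of the article.** Section 2 collects planar estimates and two facts about influences, and Section 3 constructs corridors. Section 4 derives Theorems 1.1 and 1.2 and Corollary 1.3 from a surgery estimate, which is then reduced to two lemmas. These are proved in Sections 5 and 6. Section 7 contains the proof of Proposition 1.4.

Constants $c,C$ lie in $(0,\infty)$ and may vary between occurrences, whereas numbered constants keep their value. Unless stated otherwise, they depend only on the number $\delta$ in (2.1) below.

## 2 Notation and useful facts

We write $B(x,R)$ for the $\ell^\infty$-ball in $\mathbb Z^2$ or $\mathbb Z^3$, and $B_R=B(0,R)$. Intervals consist of integers, and $\mathbb N=\{0,1,\dots\}$. Paths are nearest-neighbor paths, while a $*$-path in $\mathbb Z^2$ may also take diagonal steps. For an event $E$ and $u\in\mathbb Z^3$, we denote by $E(u)$ the translate of $E$ in which $u$ plays the role of the origin.

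Let $p_c\ge\frac12$ be the critical parameter of site percolation on $\mathbb Z^2$. We mostly work with two parameters satisfying, for some $\delta>0$,

$$\mathbf q,\mathbf p\in[p_c+\delta,1-\delta]^3,\qquad p_i\ge q_i+\delta\quad(i=1,2,3).\tag{2.1}$$

**2.1. Planar estimates and thin regions.** At parameters at least $p_c+\delta$, the closed sites of $\mathbb Z^2$ are subcritical for $*$-connectivity [19]. Hence, by [1, 17],

$$\mathbb P[\text{a closed $*$-path of diameter at least $m$ starts at }0]\le Ce^{-cm}.\tag{2.2}$$

The next lemma says that clusters cannot travel far inside thin regions.

**Lemma 2.1.** *Let $p_2,p_3\le1-\delta$ and $0\le\ell<n$.*

*i) The probability that $0\leftrightarrow\partial B_n$ in $\mathcal V\cap\{|x_1|\le\ell\}$ is at most $4\exp(-n\delta^{2\ell+1})$.*

*ii) If the $\omega_1$-cluster of $0$ is contained in $B_\ell$, then*

$$\mathbb P_{\mathbf p}\big[|\mathcal C_0|>(2\ell+1)^2(2n+1)\,\big|\,\omega_1\big]\le2\exp(-n\delta^{2\ell+1}).$$

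*Proof.* A path as in i) reaches one of the planes $\{x_2=\pm n\}$, $\{x_3=\pm n\}$. If it reaches $\{x_2=n\}$, then none of the disjoint rows $[-\ell,\ell]\times\{t\}$, $1\le t\le n$, is entirely $\omega_3$-closed. This has probability at most $(1-\delta^{2\ell+1})^n$, and the other three cases are alike.

In ii), the cluster must reach $\{x_1=n\}$ or $\{x_1=-n\}$. We argue in the same way with the columns $\{\pm t\}\times[-\ell,\ell]$ of $\omega_3$. ∎

By ii) and symmetry, $\theta(\mathbf p)>0$ forces each $\omega_i$ to percolate. Consequently,

$$\text{if $\mathbf p$ is supercritical, then $p_i>p_c$ for $i=1,2,3$.}\tag{2.3}$$

**2.2. Influences.** Let $A$ be an increasing event that depends on finitely many independent bits $\omega_e$, with parameters $p_e$. The influence $\mathrm{Inf}_e(A)$ is the probability that $e$ is pivotal for $A$. It satisfies

$$p_e(1-p_e)\,\mathrm{Inf}_e(A)=\mathbb E[1_A(\omega_e-p_e)],\qquad \mathrm{Inf}_e(A)=\partial_{p_e}\mathbb P[A].\tag{2.4}$$

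We use the following influence inequality [4, 21]; see also [12, Chapter 4]. There is a universal $c>0$ such that, whenever $0<\mathbb P[A]<1$,

$$\sum_e\mathrm{Inf}_e(A)\ge c\,\mathbb P[A](1-\mathbb P[A])\log\frac1{2\max_e\mathrm{Inf}_e(A)}.\tag{2.5}$$

In our model the bits are indexed by lines. The first lemma is a form of the fluctuation bound of [2]; see [18] for general decision trees.

**Lemma 2.2.** *For $\mathbf p\in[\delta,1-\delta]^3$ and $N\ge1$, one has $\sum_e\mathrm{Inf}_e(\{|\mathcal C_0|\ge N\})\le C\sqrt N$.*

*Proof.* Call the event $A$. Explore $\mathcal C_0$ one site at a time, and stop once $N$ points have been found or the cluster is exhausted. At most $6N$ sites are examined, so the set $X$ of queried lines has at most $18N$ elements.

The event $A\cap\{e\notin X\}$ is independent of $\omega_e$. Hence (2.4) gives

$$\sum_ep_e(1-p_e)\,\mathrm{Inf}_e(A)=\mathbb E\Big[1_A\sum_{e\in X}(\omega_e-p_e)\Big].$$

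The inner sum is the final value of a martingale with at most $18N$ increments, each bounded by $1$. The Cauchy–Schwarz inequality concludes the proof. ∎

The second lemma turns a small density into a high probability. The idea of bounding influences by comparing an event with its translates is taken from [9].

**Lemma 2.3.** *Let $\mathbb Z$ act freely on a countable set $\mathbb I$, and let $\tau_i$ denote the induced shifts. Let $P$ and $P'$ be invariant product measures on $\{0,1\}^{\mathbb I}$, with parameters $q_e$ and $p_e$ respectively, such that $\delta\le q_e$ and $q_e+\delta\le p_e\le1-\delta$. There exists $c_0>0$ such that, for every non-empty increasing event $E$ depending on finitely many bits and every $r\ge1$,*

$$P'\Big[\bigcap_{0\le i\le r}(\tau_iE)^c\Big]\le\frac{Cr^{-c_0}}{P[E]}.\tag{2.6}$$

*Proof.* We may assume that $P[E]<1$ and that $r$ is large. Put $h=\lfloor\sqrt r/2\rfloor$ and $A_s=\bigcup_{|i|\le s}\tau_iE$. For $t\in[0,\delta]$, let $a_s(t)\in(0,1)$ be the probability of $A_s$ at the parameters $q_e+t$.

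Fix $t$, and let $s\ge h$ and $1\le y\le h$. Both $A_s$ and $\tau_yA_s$ lie between $A_{s-h}$ and $A_{s+h}$. By (2.4),

$$\mathrm{Inf}_e(A_s)\le\mathrm{Inf}_e(\tau_yA_s)+\delta^{-2}(a_{s+h}-a_{s-h}).$$

As $y$ varies, the numbers $\mathrm{Inf}_e(\tau_yA_s)$ are the influences of $h$ distinct bits on $A_s$. Averaging over $y$ therefore gives

$$\max_e\mathrm{Inf}_e(A_s)\le h^{-1}a_s'+\delta^{-2}(a_{s+h}-a_{s-h}).\tag{2.7}$$

Now let $s$ range over $S=\{(2j-1)h:1\le j\le h\}$. The differences $a_{s+h}-a_{s-h}$ sum to at most $1$, so at least half of them are at most $2/h$. For each such $s$, either $a_s'\ge\sqrt h$, or (2.7) bounds all influences by $Ch^{-1/2}$. In both cases $a_s'\ge c\,a_s(1-a_s)\log h$, where we use (2.5) in the second case. Thus

$$f(t)=\frac1h\sum_{s\in S}\log\frac{a_s(t)}{1-a_s(t)}$$

satisfies $f'\ge c\log h$ on $[0,\delta]$. Since $f(0)\ge\log P[E]$, we obtain

$$1-a_{2h^2}(\delta)\le e^{-f(\delta)}\le h^{-c\delta}/P[E].$$

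As $4h^2\le r$, (2.6) follows by invariance and monotonicity. ∎

## 3 Corridors

This section gives a self-contained version of the one-step renormalization used for (1.3) in [14], in the form required by our surgery.

**3.1. Crossings of strips.** Consider a random partition of $\mathbb N^2$ into good and bad sites such that, for all $z\in\mathbb N^2$ and $n\ge1$,

$$\mathbb P[\text{a self-avoiding $*$-path of $n$ bad sites starts at }z]\le e^{-\lambda n}.\tag{3.1}$$

Suppose that sites at mutual distance at least $K$ have independent states, and that each site is bad with probability at most $\varepsilon$. Then the left-hand side is at most $8^n\varepsilon^{n/(2K)^2}$. So (3.1) holds once $\varepsilon$ is small in terms of $K$ and $\lambda$.

Given $w\ge1$, let $\sigma_0$ be the least $n\ge0$ such that no good path in $[0,n]\times[0,w]$ joins $(0,0)$ to $\{n\}\times[0,w]$.

**Lemma 3.1.** *Assume (3.1) with $\lambda\ge5$.*

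*i) The rectangle $[0,n]\times[0,w]$ has a good left-right crossing with probability at least $1-(n+1)e^{-\lambda w}$.*

*ii) For all $n\ge0$, $\mathbb P[\sigma_0=n]\le(n+1)e^{-\lambda(\min(n,w)+1)}$. In particular $\mathbb P[\sigma_0>w]\ge\frac12$.*

*iii) With probability at least $\frac12$, a good path in $[0,w]^2$ joins $(0,0)$ to the top side.*

*Proof.* If the crossing in i) fails, a bad $*$-path joins the bottom side to the top side, and we apply (3.1).

In ii), the case $n=0$ is clear. If $\sigma_0=n\ge1$, planar duality gives a self-avoiding bad $*$-path in $[0,n]\times[0,w]$ from the bottom side to the left side or the top side. This path visits column $n$, since otherwise it would block the good path from $(0,0)$ to column $n-1$. It therefore has at least $\min(n,w)+1$ sites, and there are $n+1$ possible starting points.

Item iii) follows from ii) with the axes exchanged. ∎

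**3.2. From planar paths to spatial paths.** The next statement is the classical mountain climbing lemma.

**Lemma 3.2.** *Let $\gamma$ and $\gamma'$ be paths in $[a,b]\times\mathbb Z$, from $(a,y)$ to $(b,y')$ and from $(a,z)$ to $(b,z')$ respectively. Then there is a path $\Gamma$ in $\mathbb Z^3$ from $(a,y,z)$ to $(b,y',z')$ with $\pi_3\Gamma\subset\gamma$ and $\pi_2\Gamma\subset\gamma'$.*

*Proof.* Call the first coordinate the level, and cut each path into maximal stretches of constant level. Add to each path an initial stretch at level $a-1$ and a final one at level $b+1$.

Form a graph whose vertices are the pairs of stretches of equal level, one from each path. Two pairs are adjacent if their stretches are consecutive in both paths. A pair has degree $uu'+dd'$, where $u,d$ count the higher and lower neighbors of its first stretch, and $u',d'$ those of its second stretch. At levels in $[a,b]$ we have $u+d=u'+d'=2$, so the degree is even. The two remaining pairs have degree one, and hence lie in the same component.

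It follows that the pair of original first stretches is joined to the pair of original last stretches through levels in $[a,b]$. Each pair defines a connected rectangle in $\mathbb Z^3$, namely the points whose two projections lie in its stretches. Adjacent pairs define adjacent rectangles, and this produces $\Gamma$. ∎

Let $\mathcal W=\{x:\omega_2(\pi_2x)=\omega_3(\pi_3x)=1\}$ be the set left when no line parallel to the first axis is deleted. For $L\ge1$ and $(i,j)\in\mathbb N^2$, put

$$D_{i,j}=[iL,(i+2)L]\times[jL,(j+1)L]^2,\qquad D'_{i,j}=[iL,(i+1)L]\times[(j-1)L,(j+2)L]^2.$$

We call $(i,j)$ *good* if, for both $k=2$ and $k=3$,

- the rectangle $\pi_kD_{i,j}$ has an $\omega_k$-open left-right crossing, and
- the rectangle $\pi_kD'_{i,j}$ has an $\omega_k$-open bottom-top crossing.

This is an increasing event, and sites at mutual distance at least $4$ have independent states. By (2.2) we can fix $L=L(\delta)$ so that (3.1) holds with $\lambda=5$ whenever both parameters are at least $p_c+\delta$.

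The *staircase* of length $w\ge1$ is

$$T_w=\bigcup_{0\le j\le w}[(j-1)L,(j+2)L]^2\subset B_{(w+2)L},\qquad |T_w|\le Cw,\tag{3.2}$$

and the corresponding *corridor* is $\mathbb Z\times T_w$. A *crossing* of a box will mean a path in the box between its two faces orthogonal to the first axis.

**Lemma 3.3.** *If $(i,j)\in\mathbb N\times[0,w]$ is good, then $\mathcal W$ contains a crossing of $D'_{i,j}$, and all such crossings lie in one cluster $K_{i,j}$ of $\mathcal W\cap(\mathbb Z\times T_w)$. Neighboring good sites of $\mathbb N\times[0,w]$ have the same cluster.*

*Proof.* By Lemma 3.2, $\mathcal W$ contains a crossing of $D_{i,j}$. This path contains crossings of $D'_{i,j}$, $D'_{i+1,j}$ and $D'_{i,j+1}$. It thus suffices to show that any two crossings $\Gamma,\Gamma'\subset\mathcal W$ of $D'_{i,j}$ are connected in $\mathcal W\cap D'_{i,j}$.

For $k=2,3$, both $\pi_k\Gamma$ and $\pi_k\Gamma'$ meet the bottom-top crossing of $\pi_kD'_{i,j}$. So an $\omega_k$-open path in this rectangle joins the left endpoint of $\pi_k\Gamma$ to the right endpoint of $\pi_k\Gamma'$. Applied to these two paths, Lemma 3.2 joins the left endpoint of $\Gamma$ to the right endpoint of $\Gamma'$. ∎

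## 4 Reduction to a surgery estimate

**4.1. An estimate at one scale.** Both theorems and the corollary follow from the next result.

**Proposition 4.1.** *There exists $\kappa=\kappa(\delta)>0$ such that, under (2.1) and for all $N\ge1$,*

$$\psi_{2N}(\mathbf q)\ge N^{-\kappa}\quad\Longrightarrow\quad\mathbb P_{\mathbf p}[N\le|\mathcal C_0|<2N]\le CN^{-c}.\tag{4.1}$$

*Proof of Theorem 1.1.* Choose a supercritical $\mathbf q$ with $q_i<p_i$ for all $i$. By (2.3), condition (2.1) holds for some $\delta>0$. Since $\psi_{2N}(\mathbf q)\ge\theta(\mathbf q)>0$, the hypothesis of (4.1) holds for all large $N$. Summing over the scales $2^jN$, $j\ge0$, gives (1.4). ∎

*Proof of Corollary 1.3.* In the preceding proof, the same $\mathbf q$ and $\delta$ can be used for all parameters in a small ball around a given supercritical point. For $\mathbf p,\mathbf p'$ in this ball, (1.4), (2.4) and Lemma 2.2 give

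$$|\theta(\mathbf p)-\theta(\mathbf p')|\le|\psi_N(\mathbf p)-\psi_N(\mathbf p')|+CN^{-c}\le C\sqrt N\,|\mathbf p-\mathbf p'|+CN^{-c},$$

with constants depending on the ball. Now take $N=\lceil|\mathbf p-\mathbf p'|^{-1}\rceil$. ∎

*Proof of Theorem 1.2.* Constants may depend on $\mathbf p$ in this proof. Suppose first that some parameter, say $p_1$, is smaller than $p_c$. The $\omega_1$-cluster of $0$ then leaves $B_\ell$ with probability at most $Ce^{-c\ell}$. Lemma 2.1 ii), with $\ell$ a small multiple of $\log N$, gives $\psi_N(\mathbf p)\le CN^{-c}$ for all $N$.

Otherwise we can choose subcritical $\mathbf q',\mathbf p'\ge\mathbf p$ that satisfy (2.1) for some $\delta$. If the theorem failed, we would have $\psi_N(\mathbf p)\ge N^{-o(1)}$, and the same would hold at $\mathbf q'$. Then (4.1) would apply for all large $N$. Since $\theta(\mathbf p')=0$, summing over dyadic scales would give $\psi_N(\mathbf p)\le\psi_N(\mathbf p')\le CN^{-c}$, a contradiction. ∎

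**4.2. Surgery.** We assume (2.1) from here until the end of Section 6. Given a large integer $R$, set

$$m=\lceil C_0\log R\rceil,\qquad r=R^{C_2},\qquad w=\lceil\log r\rceil.\tag{4.2}$$

The constant $C_0$ is fixed in §4.3, and the integer $C_2\ge1$ in §6.2.

Let $\omega^{i,v}$ be the configuration obtained from $\omega$ by setting $\omega_i=1$ on $v+T_w$. Given $N$, we call $x\in\mathbb Z^3$ *$i$-repairable* if

$$|\mathcal C_x(\omega^{i,v})|\ge2N\quad\text{for some }v\in B(\pi_ix,R).\tag{4.3}$$

**Proposition 4.2 (Surgery).** *Let $\eta=c_0/2$. There exists $C_1$ such that, if*

$$R\ge C,\qquad N\ge R^{C_1},\qquad\psi_{2N}(\mathbf q)\ge R^{-\eta},\tag{4.4}$$

*then for $i=1,2,3$,*

$$\mathbb P_{\mathbf p}[|\mathcal C_0|\ge N,\ 0\text{ is not $i$-repairable}]\le CR^{-c}.\tag{4.5}$$

*Proof of Proposition 4.1.* Let $R$ satisfy (4.4), and put $E=\{N\le|\mathcal C_0|<2N\}$. Let $U$ be the set of points that are $i$-repairable for all three values of $i$. By translation invariance,

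$$\mathbb E_{\mathbf p}\Big[1_E\frac{|\mathcal C_0\setminus U|}{|\mathcal C_0|}\Big]=\sum_x\mathbb E_{\mathbf p}\Big[1_E\frac{1\{-x\in\mathcal C_0,\ 0\notin U\}}{|\mathcal C_0|}\Big]=\mathbb P_{\mathbf p}[E,\ 0\notin U].$$

Let $E'=E\cap\{|\mathcal C_0\cap U|\ge N/2\}$. Markov's inequality and (4.5) give

$$\mathbb P_{\mathbf p}[E\setminus E']\le CR^{-c}.\tag{4.6}$$

Next put $A=\{|\mathcal C_0|\ge2N\}$, and let $Z$ count the pairs $(i,v)$ with $\omega\notin A$ and $\omega^{i,v}\in A$. The Loomis–Whitney inequality [16] states that $|X|^2\le\prod_i|\pi_iX|$ for finite $X\subset\mathbb Z^3$. On $E'$ there is therefore an $i$ with $|\pi_i(\mathcal C_0\cap U)|\ge(N/2)^{2/3}$. By (4.3), each point of this projection lies within distance $R$ of some $v$ with $\omega^{i,v}\in A$. Thus

$$Z\ge cR^{-2}N^{2/3}\quad\text{on }E'.\tag{4.7}$$

To bound $Z$ from above, fix $(i,v)$ and restore the $k=|T_w|$ corresponding lines $e_1,\dots,e_k$ one at a time. If $\omega\notin A$ and $\omega^{i,v}\in A$, then some $e_j$ is pivotal for $A$ once $e_1,\dots,e_{j-1}$ have been restored. The law of this intermediate configuration has density at most $2^k$ with respect to $\mathbb P_{\mathbf p}$, because all parameters exceed $\frac12$. Hence

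$$\mathbb P_{\mathbf p}[\omega\notin A,\ \omega^{i,v}\in A]\le2^k\sum_{j=1}^k\mathrm{Inf}_{e_j}(A).$$

Every line occurs for exactly $k$ pairs $(i,v)$, and $k\le C\log R$. Lemma 2.2 now gives

$$\mathbb E_{\mathbf p}[Z]\le Ck2^k\sqrt N\le R^C\sqrt N.\tag{4.8}$$

Combining (4.6)–(4.8), we obtain $\mathbb P_{\mathbf p}[E]\le CR^{-c}+R^CN^{-1/6}$.

Finally take $R=\lfloor N^a\rfloor$, with $a=a(\delta)>0$ so small that $N\ge R^{C_1}$ and the last term is at most $N^{-1/12}$. With $\kappa=a\eta/2$, the hypothesis of (4.1) implies (4.4) for $N\ge C$. Smaller values of $N$ are absorbed in the constant. ∎

**4.3. Reduction to two lemmas.** By symmetry it suffices to prove Proposition 4.2 for $i=1$.

Call $v\in\mathbb Z^2$ *anchored* if its $\omega_1$-cluster is not contained in $B(v,4m)$. Let $\mathrm{Circ}$ be the event that, for every $v\in B_{2R}$, the annulus $B(v,3m)\setminus B(v,m)$ contains an $\omega_1$-open circuit around $B(v,m)$. Using (2.2), we fix $C_0$ so that, for $R\ge C$,

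$$m\ge(\lceil\log R\rceil+2)L,\qquad\mathbb P_{\mathbf p}[\mathrm{Circ}^c]\le R^{-1}.\tag{4.9}$$

If the $\omega_1$-cluster of $0$ contains a point that is not anchored, then this cluster lies in $B_{8m}$. Apply Lemma 2.1 ii) with $\ell=8m$ and $n=\lceil R\delta^{-2\ell-1}\rceil$. This provides $C_1\ge4$ such that, for $N\ge R^{C_1}$ and under both $\mathbb P_{\mathbf p}$ and $\mathbb P_{\mathbf q}$,

$$\mathbb P[|\mathcal C_0|\ge N\mid\omega_1]\le2e^{-R},\ \text{ unless $0$ and all points of its $\omega_1$-cluster are anchored.}\tag{4.10}$$

We now define two events for the corridor $\mathbb Z\times T_w$. Let $S_j=[jL,(j+1)L]\times\{0\}^2$, which is a crossing of $D'_{j,0}$. With $\sigma_0$ as in §3.1, put $\sigma=\sigma_0$ if $S_0\subset\mathcal W$, and $\sigma=0$ otherwise. Let $H_j$ be the event that

- $|\mathcal C_{(jL,0,0)}|\ge2N$,
- $S_j\subset\mathcal W$, and
- a good path in $[j,j+w]\times[0,w]$ joins $(j,0)$ to the top side.

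The two events are

$$\mathrm{Enter}=\{\sigma>r\},\qquad\mathrm{Meet}=\bigcup_{0\le j\le r-w}H_j.\tag{4.11}$$

**Lemma 4.3 (Entering a corridor).** *For $R\ge C$ and $1\le\ell\le R$,*

$$\mathbb P_{\mathbf p}\Big[0\leftrightarrow\{x_1=\ell\}\text{ in }\mathcal V\cap B_R,\ \ \mathrm{Enter}(u)\text{ fails for all }u\in\mathcal C_0\cap B_R\Big]\le Ce^{-c\ell}+Cr^{-3}.$$

**Lemma 4.4 (Meeting a large cluster).** *For a suitable choice of $C_2$, under (4.4),*

$$\mathbb P_{\mathbf p}\big[\mathrm{Meet}(u)\text{ fails for some }u\in B_R\text{ with }\pi_1u\text{ anchored}\big]\le CR^{-c}.$$

*Proof of Proposition 4.2.* We first claim that

$$\mathrm{Enter}(u)\cap\mathrm{Meet}(u)\subset\{|\mathcal C_u(\omega^{1,\pi_1u})|\ge2N\}.\tag{4.12}$$

We may take $u=0$. On $\mathrm{Enter}\cap H_j$, a good path from $(0,0)$ crosses $[0,r]\times[0,w]$ from left to right, and a good path from $(j,0)$ crosses it from bottom to top. These paths intersect. By Lemma 3.3, $S_0$ and $S_j$ are therefore connected in $\mathcal W\cap(\mathbb Z\times T_w)$. This set is vacant in $\omega^{1,0}$, and the cluster of $(jL,0,0)$ has at least $2N$ points. This proves (4.12).

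Now suppose that $|\mathcal C_0|\ge N$. As $N>|B_R|$, the origin is connected to $\partial B_R$. Choose $\ell=\lfloor c\log R\rfloor$ with $\delta^{2\ell+1}\ge R^{-1/2}$. By Lemma 2.1 i), outside an event of probability $4e^{-\sqrt R}$, the origin is connected in $\mathcal V\cap B_R$ to $\{x_1=\ell\}$ or to $\{x_1=-\ell\}$. Both $\mathbb P_{\mathbf p}$ and the event in (4.5) are invariant under $x_1\mapsto-x_1$. At the cost of a factor $2$, we may thus assume the first alternative.

Outside a further event of probability $CR^{-c}$, the following hold. By Lemma 4.3, $\mathrm{Enter}(u)$ occurs for some $u\in\mathcal C_0\cap B_R$. By (4.10), $\pi_1u$ is anchored. By Lemma 4.4, $\mathrm{Meet}(u)$ occurs. Then (4.12) shows that $0$ is $1$-repairable, with $v=\pi_1u$. ∎

## 5 Entering a corridor

We prove Lemma 4.3 by trying successive corridors, each based at a point where the cluster first reaches a new plane $\{x_1=t\}$. The argument works because a failed attempt is usually detected after looking at only a few more planes.

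*Proof of Lemma 4.3.* The Harris inequality and Lemma 3.1 ii) give

$$\mathbb P_{\mathbf p}[\sigma>w]\ge\tfrac12\cdot2^{-2(L+1)},\qquad\mathbb P_{\mathbf p}[w<\sigma\le r]\le(r+1)^2e^{-5w}\le4r^{-3}.\tag{5.1}$$

Moreover $\mathbb P_{\mathbf p}[\sigma=n]\le(n+1)e^{-5(n+1)}$ for $1\le n\le w$. We can therefore choose $\beta=\beta(\delta)>0$ so small that, uniformly in $w$,

$$\rho:=\mathbb E_{\mathbf p}\big[e^{\beta(\sigma+3)L}\,1\{\sigma\le w\}\big]\le1-c.\tag{5.2}$$

Let $\mathcal F_t$ be generated by $\omega_1$ and by the values of $\omega_2,\omega_3$ at sites with first coordinate at most $t$. The event $\{\sigma=n\}$ depends only on the values of $\omega_2,\omega_3$ at sites with first coordinate in $[0,(n+2)L]$.

For $t\ge1$, consider the points of $\{x_1=t-1\}$ that are connected to $0$ in $\mathcal V\cap B_R\cap\{x_1\le t-1\}$. If there are any, let $u^t$ be the lexicographically first one, shifted by $(1,0,0)$. Otherwise let $u^t=(t,0,0)$. The point $u^t$ is $\mathcal F_{t-1}$-measurable. Hence, conditionally on $\mathcal F_{t-1}$, the translate $\sigma(u^t)$ has the law of $\sigma$.

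Set $t_1=1$ and $\xi_j=\sigma(u^{t_j})$. As long as $\xi_j\le w$, continue with $t_{j+1}=t_j+(\xi_j+3)L$. Let $J$ be the first index with $\xi_J>w$.

For $n_1,\dots,n_j\le w$, the event $\{\xi_1=n_1,\dots,\xi_j=n_j\}$ fixes the value $t$ of $t_{j+1}$ and belongs to $\mathcal F_{t-1}$. So $\xi_1,\dots,\xi_J$ is distributed as a sequence of independent copies of $\sigma$, stopped at its first term larger than $w$. By (5.1) and (5.2), $J$ is almost surely finite, and

$$\mathbb E_{\mathbf p}[e^{\beta(t_J-1)}]\le\sum_{j\ge0}\rho^j\le C,\qquad\mathbb P_{\mathbf p}[\xi_J\le r]\le Cr^{-3}.$$

Outside an event of probability $Ce^{-\beta\ell}+Cr^{-3}$, we thus have $t_J\le\ell$, and $\mathrm{Enter}(u)$ occurs for $u=u^{t_J}$.

Suppose in addition that $0\leftrightarrow\{x_1=\ell\}$ in $\mathcal V\cap B_R$. Then $u\in B_R$ and $u-(1,0,0)\in\mathcal C_0$, so that $\omega_1(\pi_1u)=1$. Since $\mathrm{Enter}(u)$ implies $u\in\mathcal W$, we conclude that $u\in\mathcal C_0$. ∎

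## 6 Large clusters along a line

Throughout this section we assume (4.4). We denote by $\mathbb Q$ the law of $(\omega_2,\omega_3)$ at the parameters $(q_2,q_3)$, with $\omega_1$ held fixed. For $v\in\mathbb Z^2$ we set

$$g(v)=\mathbb Q[|\mathcal C_{(0,v)}|\ge2N].\tag{6.1}$$

This is the density of large clusters on the line $\pi_1^{-1}(v)$. It is an increasing function of finitely many values of $\omega_1$.

**6.1. A quenched lower bound.**

**Lemma 6.1.** *There exists $C_3$, not depending on $C_2$, such that with $\mathbb P_{\mathbf p}$-probability at least $1-CR^{-c}$, every anchored $v\in B_R$ satisfies $g(v)\ge R^{-C_3}$.*

*Proof.* For $v,v'\in\mathbb Z^2$, let $\varphi(v,v')=\sup_{s\in\mathbb Z}\mathbb Q[(0,v)\leftrightarrow(s,v')]$. Translations along the first axis preserve $\mathbb Q$ and leave $\omega_1$ unchanged. The Harris inequality therefore gives

$$\varphi(v,v'')\ge\varphi(v,v')\,\varphi(v',v''),\qquad g(v)\ge\varphi(v,v')\,g(v').\tag{6.2}$$

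We find one line of high density, and then connect every anchored line to it at polynomial cost.

**Step 1: one line of high density.** The mean of $g(0)$ under $\mathbb P_{\mathbf q}$ is $\psi_{2N}(\mathbf q)\ge R^{-\eta}$. Since $g\le1$, the increasing event $\{g(0)\ge\frac12R^{-\eta}\}$ has $\mathbb P_{\mathbf q}$-probability at least $\frac12R^{-\eta}$.

Apply Lemma 2.3 to $\omega_1$, with $\mathbb Z$ acting by horizontal translations of $\mathbb Z^2$. With $\mathbb P_{\mathbf p}$-probability at least $1-CR^{\eta-c_0}=1-CR^{-\eta}$,

$$\text{there is }b\in B_R\text{ with }g(b)\ge\tfrac12R^{-\eta}.\tag{6.3}$$

By (4.10), such a point $b$ is anchored.

**Step 2: short connections.** Assume that $\mathrm{Circ}$ occurs, and let $v\in B_{2R}$ and $v'\in B(v,m)$ be anchored. Both are joined to the circuit around $B(v,m)$, so an $\omega_1$-open path $\gamma\subset B(v,3m)$ connects them. To make $\{0\}\times\gamma$ vacant, it suffices that $6m+1$ prescribed sites of $\omega_2$ and as many of $\omega_3$ be open. Hence

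$$\varphi(v,v')\ge2^{-2(6m+1)}\ge R^{-C}.\tag{6.4}$$

**Step 3: long connections.** We use corridors parallel to the second axis. Let $w_0=\lceil\log R\rceil$. For $z\in[-R,R]$, let $F_z$ be the event that the set

$$\{x:\ \omega_1(\pi_1x)=\omega_3(\pi_3x)=1,\ \ \pi_2x\in(0,z)+T_{w_0}\}$$

contains a path from $\{x_2=-2R\}$ to $\{x_2=2R\}$. By Lemmas 3.1 i) and 3.3, with the first two axes exchanged, $F_z$ fails with probability at most $CR^{-4}$ at the parameters $(p_1,q_3)$. By Markov's inequality, with $\mathbb P_{\mathbf p}$-probability at least $1-CR^{-3}$ we have $\mathbb Q[F_z]\ge\frac12$ for all $z\in[-R,R]$.

Fix such an $\omega_1$, and let $y,y',z\in[-R,R]$. The event $F_z$ is independent of the event that $\omega_2=1$ on $(0,z)+T_{w_0}$. Both occur with $\mathbb Q$-probability at least $2^{-|T_{w_0}|-1}\ge R^{-C}$, and in that case the path is vacant.

This path contains points $x,x'$ with $x_2=y$ and $x_2'=y'$. Their $\pi_1$-projections are anchored, because the path extends to $\{x_2=2R\}$ and $R>4m$. There are at most $|T_{w_0}|^2$ possible pairs $(x,x')$. By (3.2) and (4.9), we deduce that

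$$\varphi\big((y,z+s),(y',z+s')\big)\ge R^{-C}\tag{6.5}$$

for some $|s|,|s'|\le m$ such that both points are anchored. Corridors parallel to the third axis give the same conclusion with the two coordinates of $\mathbb Z^2$ exchanged, again with probability at least $1-CR^{-3}$.

**Step 4: conclusion.** Assume that $\mathrm{Circ}$, (6.3) and both forms of (6.5) hold. Write $b=(y',z')$, and let $v=(y,z)\in B_R$ be anchored. Step 3 provides anchored points

$$v_1=(y,z+s_1),\quad v_2=(y',z+s_2),\quad v_3=(y'+s_3,z),\quad v_4=(y'+s_4,z'),$$

with $|s_j|\le m$, such that $\varphi(v_1,v_2)$ and $\varphi(v_3,v_4)$ are at least $R^{-C}$. Step 2 applies to each of the pairs $(v,v_1)$, $(v_2,v_3)$ and $(v_4,b)$. By (6.2), $g(v)\ge R^{-C}g(b)\ge R^{-C_3}$. Neither $r$ nor $w$ has been used, so $C_3$ does not depend on $C_2$. ∎

**6.2. Proof of Lemma 4.4.** Fix $\omega_1$ in the event of Lemma 6.1, and let $u\in B_R$ have an anchored projection. The event $H_0(u)$ is an intersection of three increasing events, each depending on finitely many values of $(\omega_2,\omega_3)$. The Harris inequality and Lemma 3.1 iii) give

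$$\mathbb Q[H_0(u)]\ge g(\pi_1u)\cdot2^{-2(L+1)}\cdot\tfrac12\ge cR^{-C_3}.$$

Let $\mathbb Z$ act by translations through multiples of $(L,0,0)$. This action is free on the bits of $(\omega_2,\omega_3)$ and leaves $\omega_1$ unchanged. In particular, $H_j(u)$ is the $j$-th translate of $H_0(u)$. Lemma 2.3 therefore yields

$$\mathbb P_{\mathbf p}[\mathrm{Meet}(u)^c\mid\omega_1]\le C(r-w)^{-c_0}R^{C_3}\le CR^{-4},$$

where we now fix $C_2=\lceil(C_3+4)/c_0\rceil$. A union bound over $u\in B_R$ completes the proof. ∎

## 7 Subcritical parameters with infinite mean cluster size

*Proof of Proposition 1.4.* Let $b=\binom nk$ and $J=\{2,\dots,k+1\}$, and fix $a\in(0,p_c(\mathbb Z^k))$. For $\varepsilon<1-a$, consider the open set of parameters with

$$p_J\in(a,p_c(\mathbb Z^k)),\qquad p_I\in(1-\varepsilon,1)\ \text{ for }I\ne J.$$

It is shown in [3, Section 2] that all clusters are almost surely finite when one parameter is below $p_c(\mathbb Z^k)$ and the others are below $1$. This applies on our set.

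Let $\gamma(0)=0,\gamma(1),\dots$ be the path in $\mathbb Z^{n-1}$ that increases the coordinates $2,\dots,n$ by one in cyclic order. Call $(s,t)\in\mathbb N^2$ good if the point $(s,\gamma(t))$ has an $\omega_I$-open projection for every $I\ni1$. Each site is bad with probability at most $b\varepsilon$. Since $k\ge2$, sites at distance at least $n$ involve disjoint sets of bits. Given $\lambda\ge5$, the bound (3.1) thus holds once $\varepsilon$ is small.

For $K\ge2$, take $w=\lceil3\lambda^{-1}\log K\rceil$. By Lemma 3.1 ii),

$$\mathbb P_{\mathbf p}[\sigma_0\le K]\le\sum_{j\ge1}je^{-\lambda j}+(K+1)^2e^{-\lambda(w+1)}\le\tfrac12.$$

Independently of $\sigma_0$, all the configurations $\omega_I$ with $1\notin I$ are open on the projections of $\gamma(0),\dots,\gamma(w)$ with probability at least $a^{b(w+1)}$. On this event, good paths in $\mathbb N\times[0,w]$ correspond to vacant paths. Therefore

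$$\mathbb P_{\mathbf p}[0\leftrightarrow\partial B_K]\ge\tfrac12a^{b(w+1)}\ge\tfrac12a^{2b}\,K^{-3b\lambda^{-1}\log(1/a)}.$$

Choosing $\lambda$ large makes the exponent at most $\alpha$. The last assertion follows from $\mathbb E_{\mathbf p}|\mathcal C_0|\ge\sum_{K\ge1}\mathbb P_{\mathbf p}[0\leftrightarrow\partial B_K]$. ∎

## References

[1] M. Aizenman and D. J. Barsky. Sharpness of the phase transition in percolation models. *Comm. Math. Phys.* 108, 1987.

[2] M. Aizenman, H. Kesten and C. M. Newman. Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. *Comm. Math. Phys.* 111, 1987.

[3] M. Aymone, M. R. Hilário, B. N. B. de Lima and V. Sidoravicius. Bernoulli hyperplane percolation. arXiv:2007.05115.

[4] J. Bourgain, J. Kahn, G. Kalai, Y. Katznelson and N. Linial. The influence of variables in product spaces. *Israel J. Math.* 77, 1992.

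[5] R. Cerf. A lower bound on the two-arms exponent for critical percolation on the lattice. *Ann. Probab.* 43, 2015.

[6] J. T. Chayes, L. Chayes and C. M. Newman. Bernoulli percolation above threshold: an invasion percolation analysis. *Ann. Probab.* 15, 1987.

[7] S. Diskin, P. Easo, R. Ramanan Radhakrishnan, B. Sudakov and V. Tassion. Supercritical sharpness of percolation. arXiv:2603.03257.

[8] H. Duminil-Copin, S. Goswami, P.-F. Rodriguez and F. Severo. Equality of critical parameters for percolation of Gaussian free field level sets. *Duke Math. J.* 172, 2023.

[9] H. Duminil-Copin, G. Kozma and V. Tassion. Upper bounds on the percolation correlation length. arXiv:1902.03207.

[10] P. Grassberger. Universality and asymptotic scaling in drilling percolation. arXiv:1611.07939.

[11] P. Grassberger, M. R. Hilário and V. Sidoravicius. Percolation in media with columnar disorder. arXiv:1704.04742.

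[12] G. Grimmett. *Probability on Graphs*. Cambridge University Press, 2010.

[13] G. R. Grimmett and J. M. Marstrand. The supercritical phase of percolation is well behaved. *Proc. Roy. Soc. London Ser. A* 430, 1990.

[14] M. R. Hilário and V. Sidoravicius. Bernoulli line percolation. *Stochastic Process. Appl.* 129, 2019. arXiv:1509.06204.

[15] Y. Kantor. Three-dimensional percolation with removed lines of sites. *Phys. Rev. B* 33, 1986.

[16] L. H. Loomis and H. Whitney. An inequality related to the isoperimetric inequality. *Bull. Amer. Math. Soc.* 55, 1949.

[17] M. V. Menshikov. Coincidence of critical points in percolation problems. *Dokl. Akad. Nauk SSSR* 288, 1986.

[18] R. O'Donnell and R. A. Servedio. Learning monotone decision trees in polynomial time. *SIAM J. Comput.* 37, 2007.

[19] L. Russo. On the critical percolation probabilities. *Z. Wahrsch. Verw. Gebiete* 56, 1981.

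[20] K. J. Schrenk, M. R. Hilário, V. Sidoravicius, N. A. M. Araújo, H. J. Herrmann, M. Thielmann and A. Teixeira. Critical fragmentation properties of random drilling: how many random holes need to be drilled to collapse a wooden cube? arXiv:1601.03534.

[21] M. Talagrand. On Russo's approximate zero-one law. *Ann. Probab.* 22, 1994.
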